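\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[From matrix weights to scalar weights]{A reduction of matrix weights to scalar weights in Banach function spaces}
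\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, in every Banach function space $X$, the matrix weight problem for singular integrals reduces to the scalar weight problem. All Calder\'on--Zygmund operators are bounded on the matrix weighted space $X_W$ if and only if the Hardy--Littlewood maximal operator is uniformly bounded on $X_w$ and its dual for the scalar weights $w=\dist(Wu,WV)$, where $V$ is a subspace and $u\notin V$. It also suffices to test the $n$ Cholesky pivots of $W$, together with one condition on $W$ that does not involve $X$. In particular, the matrix $A_p$ condition is a uniform scalar $A_p$ condition in every dimension.

The proof rests on a three-space principle, which also characterizes the directional Banach function spaces on which singular integrals are bounded, and proves Nieraeth's duality conjecture for these spaces. We deduce a characterization of matrix weights on variable Lebesgue spaces with no continuity assumption on the exponent, and reduce the matrix weight problem on Morrey spaces to the scalar one.
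\end{abstract}

\maketitle

\subsection*{Notation}
The integers $d,n\geq1$ are fixed and $\F$ is $\R$ or $\C$. On $\F^n$ we use the scalar product $u\cdot v=\sum_ku_k\overline{v_k}$, the standard basis $e_1,\dots,e_n$, and the subspaces $V_k:=\operatorname{span}\{e_1,\dots,e_k\}$, with $V_0:=\{0\}$. Cubes in $\R^d$ are axis-parallel, $\av{f}_E$ is the mean of $f$ over $E$, and $T_Ef:=\av{f}_E\ind_E$. We write $M$ for the scalar Hardy--Littlewood maximal operator and $R_1,\dots,R_d$ for the Riesz transforms. Scalar linear operators act on vector-valued functions coordinatewise. The notation $A\lesssim B$ means $A\leq CB$ with $C$ independent of the functions and cubes involved.

\section{Introduction}

\subsection{Matrix weighted Lebesgue spaces}
A matrix weight is a measurable map $W:\R^d\to\F^{n\times n}$ with positive definite values. It defines the space $L^p_W$ with norm $\||Wf|\|_{L^p}$. For $1<p<\infty$, the weights for which singular integrals are bounded on $L^p_W$ were identified in \cite{TV97,NT96,Vo97,CG01,Go03}. They form the matrix class $A_p$, given by
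\[
[W]_p:=\sup_Q\|T_Q\|_{L^p_W\to L^p_W}<\infty.
\]
The optimal dependence on $[W]_p$ is now known as well, and it is worse than for scalar weights \cite{NPTV17,DPTV24,JQWX26}.

Can one recognize these weights from scalar information? If $W\in A_p$, then the scalar weights $|Wu|$ and $|W^{-1}v|^{-1}$ belong to $A_p$ uniformly in $u,v\neq0$. For $p=2$, Lauzon and Treil \cite{LT07} proved the converse in $\R^2$ and disproved it in $\R^n$ for $n\geq6$. They recovered it under an additional matrix condition. A sufficient scalar condition is given in \cite{NR18}.

\subsection{Banach function spaces}
In this paper a Banach function space $X$ over $\R^d$ has the ideal, saturation and Fatou properties, and $X'$ is its K\"othe dual. We call $X$ \emph{admissible} if $M$ is bounded on both $X$ and $X'$. This is the condition that governs singular integrals, and we use two theorems about it.
\begin{itemize}
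\item \emph{Rutsky's theorem} \cite{Ru18}: if $\|R_jh\|_X\lesssim\|h\|_X$ for all $j$ and all $h\in X\cap L^2$, then $X$ is admissible.
\item \emph{Lerner's theorem} \cite[Corollary~1.4]{Le26}, conjectured by Nieraeth \cite{Ni24b}: if $X$ is $s$-concave for some $1<s<\infty$ and $M$ is bounded on $X$, then $X$ is admissible.
\end{itemize}

The vector-valued framework is due to Nieraeth \cite{Ni24a}. Consider a Banach space $\X$ of measurable $\F^n$-valued functions on which multiplication by any scalar function $m$ with $|m|\leq1$ is a contraction. Let $\X'$ be its K\"othe dual for the pairing $\int f\cdot g$. As in \cite[Theorem~A]{Ni24a}, we assume that $\X''=\X$ isometrically and that both spaces are component-wise saturated. The latter means that some $\rho>0$ satisfies $\rho u\in\X\cap\X'$ for all $u\in\F^n$. We then call $\X$ a \emph{directional space}. The main example is $X_W$, with norm $\||Wf|\|_X$ and dual $(X')_{W^{-1}}$. We write $\X\in A$ if $[\X]_A:=\sup_Q\|T_Q\|_{\X\to\X}<\infty$.

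Let $\K$ be the collection of non-empty closed convex balanced subsets of $\F^n$. The space $\X[\K]$ consists of the measurable $F:\R^d\to\K$ whose measurable selections form a bounded set in $\X$, and $\|F\|_{\X[\K]}$ is the supremum of their norms. The average $\av{F}_Q$ is the set of averages of selections. The maximal function $M^{\K}F(x)$ of Bownik and Cruz-Uribe \cite{BC23} is the closed convex hull of $\bigcup_{Q\ni x}\av{F}_Q$. We call $\X$ \emph{admissible} if $M^{\K}$ is bounded on both $\X[\K]$ and $\X'[\K]$. By \cite[Proposition~5.6]{Ni24a}, $M^{\K}$ is bounded on $X_W[\K]$ if and only if the Christ--Goldberg operator
\[
M_Wf(x):=\sup_{Q\ni x}\av{|W(x)W^{-1}f|}_Q
\]
satisfies $\|M_Wf\|_X\lesssim\||f|\|_X$. In that case we say that $M_W$ is bounded on $X$.

Admissibility is the hypothesis of the extrapolation theorem and of the bounds for singular integrals in \cite{Ni24a}. Verifying it has required a new matrix argument for each space. This was done in \cite{NP25} for variable Lebesgue spaces with log-H\"older exponents, and for Morrey spaces it is posed as a problem in \cite[Section~8.2]{Ni24a}. Outside Lebesgue spaces the Muckenhoupt condition $X_W\in A$ need not be sufficient, even when $n=1$; see \cite{Ni24b,GOR26}.

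\subsection{Main results}
For a subspace $V\subsetneq\F^n$ and a vector $u\notin V$, define the scalar weight
\[
w_{V,u}(x):=\dist\big(W(x)u,W(x)V\big),
\]
and let $\mc{W}(W)$ be the family of all these weights. The weights tested in \cite{LT07} are those with $\dim V=0$ or $\dim V=n-1$. The \emph{pivots} of $W$ are $w_k:=w_{V_{k-1},e_k}$ for $k=1,\dots,n$. They are the diagonal entries of the Cholesky factor of $W^2$. We also consider the condition
\begin{equation}\label{eq:GS}
\sup_Q\inf_{c\in V_{k-1}}\frac1{|Q|}\int_Q\frac{|W(x)(e_k+c)|}{w_k(x)}\dd x<\infty\qquad(k=1,\dots,n).
\end{equation}
If $c$ were allowed to depend on $x$, the integrand could be made equal to $1$. So \eqref{eq:GS} says that, on average over each cube, Gram--Schmidt orthogonalization can be done with constant coefficients.

An operator $T$ is called bounded on $\X$ if $\|Tf\|_{\X}\lesssim\|f\|_{\X}$ for all $f\in\X\cap L^\infty_c$.

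\begin{TheoremLetter}\label{thm:A}
Let $X$ be any Banach function space over $\R^d$ and let $W$ be a matrix weight. The following are equivalent:
\begin{enumerate}[(i)]
\item $X_W$ is admissible, that is, $M_W$ is bounded on $X$ and $M_{W^{-1}}$ is bounded on $X'$;
\item every Calder\'on--Zygmund operator is bounded on $X_W$;
\item $M$ is bounded on $X_w$ and on $(X_w)'$, uniformly in $w\in\mc{W}(W)$;
\item $X_{w_1},\dots,X_{w_n}$ are admissible and $X_W\in A$;
\item $X_{w_1},\dots,X_{w_n}$ are admissible and \eqref{eq:GS} holds.
\end{enumerate}
\end{TheoremLetter}

Condition (iii) is purely scalar. In (v), the only non-scalar requirement is the same for all spaces $X$. Any description of the admissible scalar weights for $X$ therefore gives one of the admissible matrix weights.

When $n=2$, write $|Wu|^2=w_1^2|u_1+bu_2|^2+w_2^2|u_2|^2$. Then \eqref{eq:GS} becomes $\sup_Q\inf_c\av{|b-c|w_1/w_2}_Q<\infty$, and for $X=L^p$ the implication (v)$\Rightarrow$(ii) is a form of Bloom's commutator theorem \cite{Bl85}. The link between commutators and $2\times2$ matrix weights goes back to Bloom; see also \cite{IPT22}.

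The Muckenhoupt condition itself is also scalar.

\begin{TheoremLetter}\label{thm:B}
Let $X$ be a Banach function space, let $W$ be a matrix weight, and put $K:=\sup_{w\in\mc{W}(W)}[X_w]_A$. Then
\[
K\leq[X_W]_A\leq\exp(C_nK^2).
\]
In particular, for $1\leq p\leq\infty$ and every $n$, we have $W\in A_p$ if and only if $\sup_{w\in\mc{W}(W)}[w]_p<\infty$.
\end{TheoremLetter}

Next we turn to general directional spaces. We call $f$ a \emph{lift} of a scalar function $h$, relative to $(V,u)$, if $f-hu\in V$ a.e. Let $X_{V,u}$ be the space of those $h$ that have a lift in $\X$, normed by the infimum of the norms of the lifts. The \emph{factors} of $\X$ are the $n$ scalar spaces $X_k:=X_{V_{k-1},e_k}$. They exhibit $\X$ as an iterated twisted sum of Banach function spaces, in the sense of Kalton \cite{Ka92}.

Call a measurable set \emph{thick} if it lies in a cube of at most twice its measure. We write $\X\in A_{\mathrm{thick}}$ if $\X\subseteq L^1_{\mathrm{loc}}$ and the operators $T_{\mc{E}}:=\sum_{E\in\mc{E}}T_E$ are bounded on all of $\X$, uniformly over pairwise disjoint families $\mc{E}$ of thick sets.

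\begin{TheoremLetter}\label{thm:C}
For a directional space $\X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\X$ is admissible;
\item every Calder\'on--Zygmund operator is bounded on $\X$;
\item the Riesz transforms are bounded on $\X$;
\item $X_1,\dots,X_n$ are admissible and $\X\in A_{\mathrm{thick}}$;
\item $M^{\K}$ is bounded on $\X[\K]$ and $M$ is bounded on $X_1',\dots,X_n'$.
\end{enumerate}
\end{TheoremLetter}

The implication (i)$\Rightarrow$(ii) is from \cite{Ni24a}. The main new implication is (iv)$\Rightarrow$(i). An example in Section~\ref{sec:example} shows that $\X\in A_{\mathrm{thick}}$ cannot be dropped, even if all the spaces $X_{V,u}$ are uniformly admissible. Thus the purely scalar test in Theorem~\ref{thm:A} is a special feature of matrix weights.

We say that $\X$ has a \emph{lower $q$-estimate} if $(\sum_j\|f_j\|_{\X}^q)^{1/q}\lesssim\|\sum_jf_j\|_{\X}$ for finitely many disjointly supported $f_j$. This holds if $\X$ has cotype $q$, and if $\X=X_W$ with $X$ $q$-concave.

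\begin{TheoremLetter}\label{thm:D}
Let $\X$ be a directional space with a lower $q$-estimate for some $q<\infty$. If $M^{\K}$ is bounded on $\X[\K]$, then it is bounded on $\X'[\K]$.
\end{TheoremLetter}

For such spaces, the dual maximal bound can thus be deleted from the hypotheses of the theorems in \cite{Ni24a}. Lerner's scalar proof uses that a geometrically growing sequence has a sum comparable to its largest term. This fails for convex bodies, which can grow in one direction and stay fixed in another. We use his theorem only on the factors.

The idea behind these results is to replace the convex-set valued operator by a linear one. A sparse collection of cubes carries a \emph{shift}, which moves the value of a function from each cube to its children. Admissibility follows once the powers of the shift and of its adjoint have summable norms. The shift is triangular with respect to the flag $(V_k)$. So, as soon as it is bounded, the decay of its powers is decided on the factors.

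Our results are qualitative, and we do not seek sharp constants. We also do not solve the scalar weight problem in any new space.

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:factors} collects the properties of the spaces $X_{V,u}$.
\item Section~\ref{sec:shift} introduces the shift and proves a criterion for admissibility.
\item Section~\ref{sec:CD} contains the proofs of Theorems~\ref{thm:C} and~\ref{thm:D}.
\item Section~\ref{sec:muck} treats the Muckenhoupt condition and proves Theorem~\ref{thm:B}.
\item Section~\ref{sec:A} proves Theorem~\ref{thm:A}.
\item Section~\ref{sec:app} gives the applications and the example.
\end{itemize}

\section{Scalar factors of directional spaces}\label{sec:factors}

Let $\X$ be a directional space. Since $\X=\X''$, it has the Fatou property: if $f_j\to f$ a.e., then $\|f\|_{\X}\leq\liminf\|f_j\|_{\X}$. Pairing with the functions $\rho e_k\in\X'$ gives
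\begin{equation}\label{eq:L1}
\int|f|\rho\dd x\lesssim\|f\|_{\X}.
\end{equation}

For $F:\R^d\to\K$ put $|F(x)\cdot v|:=\sup_{u\in F(x)}|u\cdot v|$. A measurable $F$ has a sequence of selections that is pointwise dense in it \cite[Section~2]{Ni24a}. The maximum of finitely many functions $|f_j\cdot g|$, with $f_j$ selections, equals $|f\cdot g|$ for a single selection $f$. By monotone convergence,
\begin{equation}\label{eq:dual}
\|F\|_{\X[\K]}=\sup_{\|g\|_{\X'}\leq1}\int|F(x)\cdot g(x)|\dd x.
\end{equation}
If $x\mapsto\sup_{u\in F(x)}|u|$ is locally integrable, then $\av{F}_Q$ is a compact member of $\K$ \cite[Theorem~3.15]{BC23}. The same selection argument then gives
\begin{equation}\label{eq:support}
|\av{F}_Q\cdot v|=\av{|F\cdot v|}_Q,\qquad |M^{\K}F(x)\cdot v|=\sup_{Q\ni x}\av{|F\cdot v|}_Q.
\end{equation}
This local integrability is part of what we mean by boundedness of $M^{\K}$. We write $\K(f)$ for the map $x\mapsto\{\lambda f(x):|\lambda|\leq1\}$, so that $\|\K(f)\|_{\X[\K]}=\|f\|_{\X}$. For a scalar space we have
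\[
[X]_A=\sup_Q|Q|^{-1}\|\ind_Q\|_X\|\ind_Q\|_{X'}\leq\|M\|_{X\to X}.
\]

\begin{lemma}\label{lem:factor}
Each $X_{V,u}$ is a Banach function space, and every $h\in X_{V,u}$ has a lift of the same norm. If $\X=X_W$, then $X_{V,u}=X_{w_{V,u}}$ isometrically.
\end{lemma}
\begin{proof}
If $f$ lifts $h$, then $mf$ lifts $mh$, which gives the ideal property. The space contains $\rho$, so it is saturated, and \eqref{eq:L1} shows that the seminorm is a norm.

Suppose that $h_j\to h$ a.e., and that $h_j$ has a lift $f_j$ with $\|f_j\|_{\X}\leq C+1/j$. By \eqref{eq:L1}, the sequence $(\rho f_j)$ is bounded in $L^1$. By Koml\'os' theorem \cite{Ko67}, the Ces\`aro means of a subsequence of $(f_j)$ converge a.e. Their limit is a lift of $h$ of norm at most $C$. This proves the Fatou property, and hence completeness. Taking $h_j=h$ shows that the infimum is attained.

If $\X=X_W$, every lift $f$ of $h$ satisfies $|Wf|\geq|h|w_{V,u}$. Equality holds for $f=h(u+c)$, where $c(x)\in V$ minimizes $|W(x)(u+c)|$. This minimizer depends continuously on $W(x)$, so it is measurable.
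\end{proof}

\begin{lemma}\label{lem:inherit}
Let $Y=X_{V,u}$.
\begin{enumerate}[(a)]
\item We have $[Y]_A\leq[\X]_A$ and $\|M\|_{Y\to Y}\leq\|M^{\K}\|_{\X[\K]\to\X[\K]}$.
\item If $\X$ has a lower $q$-estimate, then so does $Y$.
\item If the Riesz transforms are bounded on $\X$, then $Y$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a lift of $h\in Y$ of the same norm.

(a) The first bound holds because $T_Qf$ lifts $T_Qh$. For the second, we may assume $h\geq0$. Given cubes $Q_1,\dots,Q_J$, choose disjoint sets $A_j\subseteq Q_j$ with
\[
\max_j\av{h}_{Q_j}\ind_{Q_j}=\sum_j\av{h}_{Q_j}\ind_{A_j}.
\]
The function $\sum_j\av{f}_{Q_j}\ind_{A_j}$ lifts this maximum and is a selection of $M^{\K}(\K(f))$. Now use the Fatou property of $Y$.

(b) If $h=\sum_jh_j$ with disjoint supports, then the functions $f\ind_{\{h_j\neq0\}}$ are disjointly supported lifts of the $h_j$. Their sum has norm at most $\|f\|_{\X}$.

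(c) Let $h\in Y\cap L^2$ and let $\Omega_N:=\{x:|x|\leq N,\ |f(x)|\leq N\}$. Since $R_j(f\ind_{\Omega_N})$ lifts $R_j(h\ind_{\Omega_N})$, we have $\|R_j(h\ind_{\Omega_N})\|_Y\lesssim\|h\|_Y$. A subsequence of these functions converges a.e. to $R_jh$. Apply the Fatou property and Rutsky's theorem.
\end{proof}

\section{Shifts along sparse collections}\label{sec:shift}

Let $\mc{F}$ be a finite collection of disjoint cubes, and let $\mc{D}(\mc{F})$ be the collection of all their dyadic subcubes. Given $\mc{F}\subseteq\mc{S}\subseteq\mc{D}(\mc{F})$, the \emph{children} of $Q\in\mc{S}$ are the maximal members of $\mc{S}$ strictly contained in $Q$. Let $E_Q$ be the part of $Q$ not covered by its children. We call $\mc{S}$ \emph{sparse} if $|E_Q|\geq\frac12|Q|$ for all $Q\in\mc{S}$.

Let $E^m_Q$ be the union of the sets $E_P$ over the descendants $P$ of $Q$ of generation $m$, so that $E_Q^0=E_Q$. For fixed $Q$, the sets $E_Q^m$ partition $Q$ up to a null set. For fixed $m$, they are pairwise disjoint. Define
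\[
S_mf:=\sum_{Q\in\mc{S}}\av{f}_{E_Q}\ind_{E_Q^m},\qquad
S_m^*f:=\sum_{Q\in\mc{S}}\Big(\frac1{|E_Q|}\int_{E_Q^m}f\Big)\ind_{E_Q}.
\]
These operators are formal adjoints of each other, and they preserve boundedness. On locally integrable functions we have $S_m=S_1^m$ and $S_m^*=(S_1^*)^m$ for $m\geq1$, and
\begin{equation}\label{eq:SS}
S_jS_m^*f=\sum_{Q\in\mc{S}}\Big(\frac1{|E_Q|}\int_{E_Q^m}f\Big)\ind_{E_Q^j}\qquad(j,m\geq0).
\end{equation}
We call $S_1$ the \emph{shift} of $\mc{S}$.

\begin{lemma}\label{lem:scalar}
Let $X$ be an admissible Banach function space and let $S\in\{S_1,S_1^*\}$. Then
\[
\sum_{m\geq0}\|S^m\|_{X\to X}\leq2\big(1+4\|M\|_{X\to X}\|M\|_{X'\to X'}\big)^3.
\]
\end{lemma}
\begin{proof}
Put $R:=\sum_{m\geq0}S^m$. For $h,g\geq0$ we have $Rh\leq h+2\sum_{Q\in\mc{S}}\av{h}_Q\ind_Q$ and
\[
\sum_{Q\in\mc{S}}\av{h}_Q\av{g}_Q|Q|\leq2\int Mh\,Mg\dd x.
\]
Hence $\|R\|_{X\to X}\leq1+4\|M\|_{X\to X}\|M\|_{X'\to X'}$. As $S$ is positive and $R^3=\sum_m\binom{m+2}2S^m$, we get $\|S^m\|\leq\binom{m+2}2^{-1}\|R\|^3$. Sum over $m$.
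\end{proof}

The next lemma is our three-space principle. It is a quantitative form of the familiar fact that the spectral radius of a triangular operator is determined by its diagonal.

\begin{lemma}\label{lem:three}
Let $S$ be a scalar linear operator which, acting coordinatewise, is bounded on all of $\X$ with norm at most $B$. Suppose that $\sum_{m\geq0}\|S^m\|_{X_k\to X_k}\leq b$ for every $k$. Then $\sum_{m\geq0}\|S^m\|_{\X\to\X}\leq C(n,b,B)$.
\end{lemma}
\begin{proof}
Let $\mb{Y}_k$ be the subspace of $V_k$-valued functions in $\X$, which is invariant under $S$. Put $a_k:=\sum_m\|S^m\|_{\mb{Y}_k\to\mb{Y}_k}$, so that $a_0=0$. Fix $k\geq1$ and write $\beta_m:=\|S^m\|_{X_k\to X_k}$.

Let $f\in\mb{Y}_k$ have norm $1$, and let $h$ be its $k$-th coordinate. Set $f^{(0)}:=f$. For $m\geq1$, choose a lift $f^{(m)}\in\mb{Y}_k$ of $S^mh$ of norm at most $\beta_m$. Then $r_i:=Sf^{(i)}-f^{(i+1)}$ lies in $\mb{Y}_{k-1}$ and has norm at most $B\beta_i+\beta_{i+1}$. Telescoping gives
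\[
S^mf=f^{(m)}+\sum_{i=0}^{m-1}S^{m-1-i}r_i.
\]
Take the supremum over $f$ and sum over $m$. This yields $a_k\leq b+(B+1)b\,a_{k-1}$, and the lemma follows by induction.
\end{proof}

Suppose that for each cube $Q$ we are given a function $\phi_Q\geq0$ with $\av{\phi_Q}_Q\leq1$. We say that a sparse collection $\mc{S}$ is \emph{adapted} to $(\phi_Q)$ if, for each $Q\in\mc{S}$,
\begin{equation}\label{eq:adapted}
\phi_Q\leq4\ \text{ a.e. on }E_Q,\qquad\av{\phi_Q}_P\leq2^{d+2}\ \text{ for each child $P$ of $Q$}.
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $\X$ be a directional space with admissible factors. Suppose that there is a family $(\phi_Q)$ such that $S_0$, $S_1$ and $S_1^*$ are bounded on all of $\X$, uniformly over the sparse collections adapted to $(\phi_Q)$. Then $\X$ is admissible.
\end{proposition}
\begin{proof}
\emph{Step 1: decay.} By Lemmas~\ref{lem:scalar} and~\ref{lem:three}, the sums $\sum_m\|S_m\|_{\X\to\X}$ and $\sum_m\|S_m^*\|_{\X\to\X}$ are at most a constant $\Gamma$ for every adapted $\mc{S}$. Here $S_m$ and $S_m^*$ are defined on $\X$ as powers when $m\geq1$. Let $\mb{Z}$ be either $\X$ or $\X'$. Then, for bounded $f\in\mb{Z}$,
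\begin{equation}\label{eq:gamma}
\|S_jS_m^*f\|_{\mb{Z}}\leq\gamma_{j,m}\|f\|_{\mb{Z}},\qquad\text{where }\sum_{j,m\geq0}\gamma_{j,m}\leq\Gamma^2.
\end{equation}
For $\mb{Z}=\X$ this is immediate. For $\mb{Z}=\X'$ it follows by testing against bounded functions in $\X$, since $S_jS_m^*$ is the adjoint of $S_mS_j^*$.

\emph{Step 2: stopping cubes.} We use a variant of the stopping arguments for convex bodies in \cite{NPTV17,Ni24a}. Let $F\in\mb{Z}[\K]$, and assume for now that all the sets $F(x)$ lie in a fixed ball. For each cube $Q$, consider the seminorm $p_Q(v):=\av{|F\cdot v|}_Q$ on $\F^n$.

Apply Auerbach's lemma modulo the kernel of $p_Q$, and pad with zeros. We obtain vectors $u_{Q,i}$ and $v_{Q,i}$, $i=1,\dots,n$, such that for all $v$
\[
p_Q(v_{Q,i})\leq1,\qquad|u_{Q,i}\cdot v|\leq p_Q(v),\qquad p_Q\Big(v-\sum_i(v\cdot u_{Q,i})v_{Q,i}\Big)=0.
\]
By \eqref{eq:support} and the Hahn--Banach theorem, $u_{Q,i}\in\av{F}_Q$. So $u_{Q,i}=\av{f_{Q,i}}_Q$ for some selection $f_{Q,i}$ of $F$. Put $\psi_Q:=\frac1n\sum_i|F\cdot v_{Q,i}|$, so that $\av{\psi_Q}_Q\leq1$. If $P\subseteq Q$, then $p_P$ vanishes on the kernel of $p_Q$, and therefore
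\begin{equation}\label{eq:pP}
p_P(v)\leq n\av{\psi_Q}_P\sum_{i=1}^n|\av{f_{Q,i}}_Q\cdot v|.
\end{equation}

Fix $\mc{F}$ and construct $\mc{S}\supseteq\mc{F}$ recursively. The children of $Q\in\mc{S}$ are the maximal dyadic subcubes $P$ of $Q$ with $\av{\psi_Q+\phi_Q}_P>4$. They cover at most half of $Q$, so $\mc{S}$ is sparse. Maximality and Lebesgue's differentiation theorem give \eqref{eq:adapted}. If $P\in\mc{D}(\mc{F})$ and $Q$ is the smallest member of $\mc{S}$ containing $P$, then $\av{\psi_Q}_P\leq4$.

\emph{Step 3: summation.} For each $m$ and $i$, the function $f^{m,i}:=\sum_{Q\in\mc{S}}f_{Q,i}\ind_{E_Q^m}$ is a bounded selection of $F$, because the sets $E_Q^m$ are disjoint. Let $g\in\mb{Z}'$. We use \eqref{eq:pP}, split each $Q$ into the sets $E^m_Q$ in both variables, and apply \eqref{eq:SS} and \eqref{eq:gamma}:
\begin{align*}
\int\sup_{x\in P\in\mc{D}(\mc{F})}p_P(g(x))\dd x
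&\leq4n\sum_{i=1}^n\sum_{Q\in\mc{S}}\int_Q|\av{f_{Q,i}}_Q\cdot g|\dd x\\
&\leq4n\sum_{i=1}^n\sum_{j,m\geq0}\int|S_jS_m^*f^{m,i}\cdot g|\dd x
\leq4n^2\Gamma^2\|F\|_{\mb{Z}[\K]}\|g\|_{\mb{Z}'}.
\end{align*}
Every cube lies in a cube of comparable size from one of $3^d$ dyadic grids. Every finite subcollection of a grid lies in some $\mc{D}(\mc{F})$. By monotone convergence,
\begin{equation}\label{eq:final}
\int\sup_{Q\ni x}p_Q(g(x))\dd x\lesssim\|F\|_{\mb{Z}[\K]}\|g\|_{\mb{Z}'}.
\end{equation}
For general $F$, apply \eqref{eq:final} to the intersections of $F$ with balls and use monotone convergence again. The choices $g=\rho e_k$ show that $\sup_{u\in F(\cdot)}|u|$ is locally integrable. By \eqref{eq:dual} and \eqref{eq:support}, the estimate \eqref{eq:final} says that $M^{\K}$ is bounded on $\mb{Z}[\K]$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:C} and~\ref{thm:D}}\label{sec:CD}

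We first derive the averaging condition from the Riesz transforms. The Fourier expansion in the proof is a device of Janson \cite{Ja78}.

\begin{proposition}\label{prop:riesz}
If the Riesz transforms are bounded on $\X$, then $\X\in A_{\mathrm{thick}}$.
\end{proposition}
\begin{proof}
Let $\mc{E}$ be a finite disjoint family of thick sets and let $f\in\X\cap L_c^\infty$. Each $E\in\mc{E}$ lies in a cube of side length $\ell_E$ with $\ell_E^d\leq2|E|$. The operator
\[
D_jf:=\sum_{E\in\mc{E}}\ind_ER_j(\ind_Ef)
\]
is the average of $mR_j(mf)$ over all $m=\sum_E\pm\ind_E$. Hence $\|D_jf\|_{\X}\lesssim\|f\|_{\X}$.

Let $\eta\in C_c^\infty$ be real, even and equal to $1$ on $[-1,1]^d$, and put $\kappa_j(z):=z_j|z|^{d-1}\eta(z)$. This function is odd, and its derivatives up to order $d$ are bounded, so it lies in the Sobolev space $H^d$. Consequently,
\[
\kappa_j(z)=\int\sin(\xi\cdot z)\theta_j(\xi)\dd\xi
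\]
for a real function $\theta_j$ with $\int|\theta_j(\xi)|(1+|\xi|)^{1/4}\dd\xi<\infty$.

Define $s_\xi(x):=\sin(\xi\cdot x/\ell_E)$ and $c_\xi(x):=\cos(\xi\cdot x/\ell_E)$ for $x\in E\in\mc{E}$, and let both vanish elsewhere. The function $C_{j,\xi}f:=s_\xi D_j(c_\xi f)-c_\xi D_j(s_\xi f)$ has norm $\lesssim\|f\|_{\X}$, uniformly in $\xi$. On $E$ it equals
\[
c_d\int_E\sin\Big(\frac{\xi\cdot(x-y)}{\ell_E}\Big)\frac{x_j-y_j}{|x-y|^{d+1}}f(y)\dd y,
\]
where $c_d$ is the constant in the Riesz kernel. For $0\neq z\in[-\ell,\ell]^d$ we have $\sum_j\kappa_j(z/\ell)z_j|z|^{-d-1}=\ell^{-d}$. The bound $|\sin t|\leq|t|^{1/4}$ justifies Fubini's theorem, and we obtain
\[
\sum_{j=1}^d\int\theta_j(\xi)\,C_{j,\xi}f\dd\xi=c_d\sum_{E\in\mc{E}}\frac{|E|}{\ell_E^d}T_Ef.
\]
Pairing with $g\in\X'$ shows that the left side has norm $\lesssim\|f\|_{\X}$. Since $\ell_E^d/|E|\leq2$, it follows that $\|T_{\mc{E}}f\|_{\X}\lesssim\|f\|_{\X}$.

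Now let $f\in\X$ be arbitrary. Apply this bound, with $\mc{E}=\{Q\}$, to the truncations of $f$ multiplied by a unimodular function that makes the $k$-th coordinate non-negative. Together with \eqref{eq:L1}, this shows that $f$ is integrable over $Q$. The Fatou property then extends the bound to all $f\in\X$ and to infinite families.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The implication (i)$\Rightarrow$(ii) is \cite[Corollary~D]{Ni24a}, which rests on the convex body domination of \cite{NPTV17}. The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(iv) follows from Lemma~\ref{lem:inherit}(c) and Proposition~\ref{prop:riesz}.

For (iv)$\Rightarrow$(i), we apply Proposition~\ref{prop:criterion} with $\phi_Q=0$. Let $\mc{S}$ be sparse. The sets $E_Q$ are thick and disjoint, so $S_0$ is bounded. Split $\mc{S}$ into the cubes $\mc{S}^0$ of even generation and the cubes $\mc{S}^1$ of odd generation. For each $\iota\in\{0,1\}$, the sets $G_Q:=E_Q\cup E_Q^1$ with $Q\in\mc{S}^\iota$ form a disjoint family $\mc{G}^\iota$ of thick sets, and
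\[
S_1f=\sum_{\iota=0}^1\Big(\sum_{Q\in\mc{S}^\iota}\frac{|G_Q|}{|E_Q|}\ind_{E^1_Q}\Big)\,T_{\mc{G}^\iota}\Big(f\sum_{Q\in\mc{S}^\iota}\ind_{E_Q}\Big).
\]
The same formula, with the two indicator functions interchanged, gives $S_1^*$. Since $|G_Q|\leq2|E_Q|$, both operators are uniformly bounded on $\X$.

Thus (i)--(iv) are equivalent, and together they imply (v). Conversely, assume (v). The factors are admissible by Lemma~\ref{lem:inherit}(a). If $E$ fills at least half of a cube $Q$, then
\[
\av{f}_E=\frac{|Q|}{|E|}\av{f\ind_E}_Q\in2\av{\K(f)}_Q.
\]
So $T_{\mc{E}}f$ is a selection of $2M^{\K}(\K(f))$, and $\X\in A_{\mathrm{thick}}$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:inherit}, each factor $X_k$ has a lower $q$-estimate and $M$ is bounded on it. A Banach lattice with a lower $q$-estimate is $s$-concave for every $s>q$ \cite[Theorem~1.f.7]{LT79}. By Lerner's theorem, $M$ is bounded on $X_k'$. Hence condition (v) of Theorem~\ref{thm:C} holds.
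\end{proof}

\section{The Muckenhoupt condition}\label{sec:muck}

In this section we fix a cube $Q$ and write $\av{\cdot}$ for the mean over $Q$. We begin with a two-dimensional lemma, in the spirit of the positive result of \cite{LT07}.

\begin{lemma}\label{lem:plane}
Let $H:Q\to\F^{2\times2}$ be positive definite with $\det H=1$. Suppose that
\[
\av{H\xi\cdot\xi}\,\av{(H\xi\cdot\xi)^{-1}}\leq L\qquad\text{for all }\xi\neq0.
\]
Then there is a unit vector $\xi$ with $\av{H\xi\cdot\xi}\leq\cosh L$.
\end{lemma}
\begin{proof}
It suffices to show that $\Lambda:=(\det\av{H})^{1/2}\leq\cosh L$. Neither $\Lambda$ nor the hypothesis changes when $H$ is replaced by $A^*HA$, with $A$ constant and $|\det A|=1$. So we may assume that $\av{H}=\Lambda I$. If $e^{\pm t(x)}$ are the eigenvalues of $H(x)$, then $\av{\cosh t}=\Lambda$. Moreover, $\av{(H\xi\cdot\xi)^{-1}}\leq L/\Lambda$ for every unit vector $\xi$. We average this inequality over the unit sphere.

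If $\F=\R$, the spherical mean of $(H(x)\xi\cdot\xi)^{-1}$ is $1$. Hence $\Lambda\leq L\leq\cosh L$.

If $\F=\C$, then $|\xi_1|^2$ is uniformly distributed on $[0,1]$, so the spherical mean is
\[
\int_0^1\frac{\mathrm{d}s}{se^t+(1-s)e^{-t}}=\frac t{\sinh t}=\int_0^\infty\frac{\mathrm{d}\tau}{\cosh\tau+\cosh t}.
\]
This is a convex function of $\cosh t$. Write $\Lambda=\cosh t_0$ with $t_0\geq0$. Jensen's inequality gives $t_0/\sinh t_0\leq L/\cosh t_0$, and hence $t_0\leq L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The lower bound follows from Lemmas~\ref{lem:factor} and~\ref{lem:inherit}(a). For the upper bound, assume $K<\infty$, and note that $K\geq1$.

\emph{Step 1: scalar inequalities.} Replacing $X$ by $X_{w_1}$ and $W$ by $W/w_1$, we may assume that the constant $1$ belongs to $\mc{W}:=\mc{W}(W)$. For $w,\tilde w\in\mc{W}$, H\"older's inequality in $X$ and $X'$ gives
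\begin{equation}\label{eq:ratio}
\av{w/\tilde w}\av{\tilde w/w}\leq K^2.
\end{equation}
Taking $\tilde w=1$, we see that $\log w$ is integrable and, by Jensen's inequality, that $\av{w}\leq K^2e^{\av{\log w}}$. Furthermore,
\[
e^{-\av{\log w}}\leq\av{w^{-1}}\leq|Q|^{-1}\|\ind_Q\|_X\|\ind_Qw^{-1}\|_{X'}\leq K\frac{\|\ind_Q\|_X}{\|\ind_Qw\|_X}.
\]
This and the symmetric estimate give
\begin{equation}\label{eq:geo}
\|\ind_Qw\|_X\leq Ke^{\av{\log w}}\|\ind_Q\|_X,\qquad\|\ind_Qw^{-1}\|_{X'}\leq Ke^{-\av{\log w}}\|\ind_Q\|_{X'}.
\end{equation}

\emph{Step 2: normalization.} Replacing $W$ by $WA$, with $A$ constant and invertible, changes neither $\mc{W}$ nor $\|T_Q\|_{X_W\to X_W}$. We will not need $W$ to be Hermitian. By John's theorem we may thus assume that $|u|\leq\av{|Wu|}\leq n^{1/2}|u|$ for all $u$. Put $\mu:=\av{\log\|W\|}$. For unit vectors $u$, Step~1 and Jensen's inequality give
\begin{equation}\label{eq:mu}
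-2\log K\leq\av{\log|Wu|}\leq\mu\leq\tfrac32\log n.
\end{equation}

\emph{Step 3: volumes.} For a subspace $V$, let $J_V(x)$ be the product of the singular values of $W(x)|_V$, with $J_{\{0\}}=1$. If $u\perp V$ is a unit vector, then $w_{V,u}=J_{V+\F u}/J_V$. In particular, $\log J_V$ is integrable. Put
\[
\delta_k:=\sup_{\dim V=k}\big(k\mu-\av{\log J_V}\big).
\]
By \eqref{eq:mu} we have $\delta_1\leq\frac32\log n+2\log K$. We claim that
\begin{equation}\label{eq:rec}
\delta_{k+1}\leq2\delta_k+K^2\qquad(1\leq k<n).
\end{equation}

Let $\dim U=k+1$, choose $V\subseteq U$ with $\dim V=k-1$, and let $\Pi:=U\cap V^\perp$. On the plane $\Pi$, define a positive definite operator $H(x)$ by
\[
H\xi\cdot\xi:=\frac{J_V}{J_U}\dist(W\xi,WV)^2.
\]
The form $\dist(W\xi,WV)^2$ has determinant $(J_U/J_V)^2$, so $\det H=1$. If $\xi,\xi'$ is an orthonormal basis of $\Pi$, then
\[
H\xi\cdot\xi=\frac{J_{V+\F\xi}^2}{J_VJ_U}=\frac{w_{V,\xi}}{w_{V+\F\xi,\xi'}}.
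\]
By \eqref{eq:ratio}, Lemma~\ref{lem:plane} applies with $L=K^2$. It provides a unit vector $\xi\in\Pi$ with $\av{\log(H\xi\cdot\xi)}\leq K^2$. Since $J_V\leq\|W\|^{k-1}$, we get
\[
\av{\log J_U}\geq2\av{\log J_{V+\F\xi}}-\av{\log J_V}-K^2\geq2(k\mu-\delta_k)-(k-1)\mu-K^2.
\]
This proves \eqref{eq:rec}.

\emph{Step 4: conclusion.} By \eqref{eq:rec}, $\delta_n\leq C_nK^2$. The least singular value $\sigma$ of $W$ satisfies $J_{\F^n}\leq\|W\|^{n-1}\sigma$. Hence $\av{\log\sigma}\geq\mu-\delta_n\geq-C_nK^2$, after enlarging $C_n$.

Let $f\in X_W$, let $v$ be a unit vector, and put $w:=w_{v^\perp,v}$. Then $w\geq\sigma$ and $|f\cdot v|\leq|Wf|/w$. So \eqref{eq:geo} gives
\[
\av{|f\cdot v|}\leq Ke^{C_nK^2}|Q|^{-1}\|\ind_Q\|_{X'}\|f\|_{X_W}.
\]
By \eqref{eq:geo} and Step~2, we also have $\|\ind_Qu\|_{X_W}\leq n^{1/2}K|u|\|\ind_Q\|_X$ for all $u$. Take $u=\av{f}$ and use $\|\ind_Q\|_X\|\ind_Q\|_{X'}\leq K|Q|$. This gives $\|T_Q\|_{X_W\to X_W}\leq n^{1/2}K^3e^{C_nK^2}$, and the theorem follows after enlarging $C_n$ once more.
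\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

By Lemma~\ref{lem:factor}, the factors of $X_W$ are the spaces $X_{w_k}$. The equivalence of (i) and (ii) is part of Theorem~\ref{thm:C}.

\medskip\noindent\emph{(i)$\Rightarrow$(iii).} Lemma~\ref{lem:inherit}(a) bounds $M$ on $X_w$ uniformly in $w\in\mc{W}(W)$. It also bounds $M$ on $(X')_{\tilde w}$ uniformly in $\tilde w\in\mc{W}(W^{-1})$. As $(X_w)'=(X')_{1/w}$, it remains to check that $1/w_{V,u}\in\mc{W}(W^{-1})$. Put $U:=V+\F u$ and choose $v\in V^\perp$ with $u\cdot v=1$. By the Hahn--Banach theorem,
\[
\dist(W^{-1}v,W^{-1}U^\perp)=\sup_{0\neq a\in U}\frac{|a\cdot v|}{|Wa|}=\frac1{w_{V,u}}.
\]

\medskip\noindent\emph{(iii)$\Rightarrow$(iv).} This follows from Theorem~\ref{thm:B}, since $[X_w]_A\leq\|M\|_{X_w\to X_w}$.

\medskip\noindent\emph{(iv)$\Rightarrow$(v).} Fix $k$ and $Q$, and let $f$ be a lift of $\ind_Q\in X_{w_k}$ of the same norm. Then $T_Qf=(e_k+c)\ind_Q$ for some $c\in V_{k-1}$. By H\"older's inequality and Lemma~\ref{lem:inherit}(a),
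\[
\int_Q\frac{|W(e_k+c)|}{w_k}\dd x\leq[X_W]_A\|\ind_Qw_k\|_X\|\ind_Qw_k^{-1}\|_{X'}\leq[X_W]_A^2|Q|.
\]

\medskip\noindent\emph{(v)$\Rightarrow$(i).} Replacing $X$ by $X_{w_1}$ and $W$ by $W/w_1$ changes neither the spaces $X_W$ and $X_{w_k}$ nor condition \eqref{eq:GS}. So we may assume that $w_1=1$ and that $X$ is admissible. Then $\av{w_k}_Q\av{w_k^{-1}}_Q\leq[X]_A[X_{w_k}]_A$. Putting $\lambda_{Q,k}:=\exp\av{\log w_k}_Q$, we obtain from Jensen's inequality that
\begin{equation}\label{eq:logw}
\av{|\log(w_k/\lambda_{Q,k})|}_Q\lesssim1.
\end{equation}

For each $Q$, choose $c_{Q,k}\in V_{k-1}$ realizing the infimum in \eqref{eq:GS} up to a factor $2$. Define a triangular matrix $A_Q$ by $A_Qe_k:=\lambda_{Q,k}^{-1}(e_k+c_{Q,k})$. Since $\det W=w_1\cdots w_n$, we have
\[
|WA_Qe_k|=\frac{|W(e_k+c_{Q,k})|}{w_k}\cdot\frac{w_k}{\lambda_{Q,k}},\qquad\det(WA_Q)=\prod_{k=1}^n\frac{w_k}{\lambda_{Q,k}}.
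\]
By \eqref{eq:GS} and \eqref{eq:logw}, the functions $\log^+\|WA_Q\|$ and $|\log\det(WA_Q)|$ have uniformly bounded means over $Q$. For an invertible matrix $A$, put
\[
\Delta(A):=\log\max\{\|A\|,\|A^{-1}\|\}\geq0.
\]
Then $\Delta(AB)\leq\Delta(A)+\Delta(B)$. Since $\|A^{-1}\|\leq\|A\|^{n-1}/|\det A|$, there is an $L\geq1$ with $\av{\Delta(WA_Q)}_Q\leq L$ for all $Q$.

We verify the hypothesis of Proposition~\ref{prop:criterion} with $\phi_Q:=\Delta(WA_Q)/L$. Let $\mc{S}$ be adapted to this family, and let $P$ be a child of $Q\in\mc{S}$. We have $A_P^{-1}A_Q=(WA_P)^{-1}(WA_Q)$ pointwise. Averaging over $P$ and using \eqref{eq:adapted} gives
\[
\Delta(A_P^{-1}A_Q)\leq(1+2^{d+2})L.
\]
Also, $\Delta(WA_Q)\leq4L$ a.e. on $E_Q$, and $\Delta(WA_P)\leq4L$ a.e. on $E_P$. It follows that $\Delta(WA_Q)\leq L':=(5+2^{d+2})L$ a.e. on $E_Q\cup E_Q^1$. Hence
\[
\|W(x)W(y)^{-1}\|\leq e^{2L'}\qquad\text{for a.e. }x,y\in E_Q\cup E_Q^1.
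\]
Each $S\in\{S_0,S_1,S_1^*\}$ has a non-negative kernel supported on such pairs $(x,y)$. So $S$ is well defined on $X_W$, and
\[
|WSf|\leq e^{2L'}S(|Wf|)\leq2e^{2L'}M(|Wf|).
\]
Since $M$ is bounded on $X$, these operators are uniformly bounded on $X_W$. Proposition~\ref{prop:criterion} shows that $X_W$ is admissible.\qed

\section{Applications}\label{sec:app}

\subsection{Matrix-weighted variable Lebesgue spaces}
We start with a transference principle.

\begin{corollary}\label{cor:transfer}
Suppose that, for scalar weights $w$, the condition $X_w\in A$ implies that $X_w$ is admissible. Then, for matrix weights $W$ of any size, $X_W\in A$ implies that $X_W$ is admissible.
\end{corollary}
\begin{proof}
If $X_W\in A$, then $X_{w_k}\in A$ for all $k$ by Lemma~\ref{lem:inherit}(a). So Theorem~\ref{thm:A}(iv) holds.
\end{proof}

Now let $p:\R^d\to(1,\infty)$ be measurable, with essential bounds $1<p_-\leq p_+<\infty$. We write $W\in A_{p(\cdot)}$ if $L^{p(\cdot)}_W\in A$. For globally log-H\"older exponents, Corollary~\ref{cor:transfer} deduces the boundedness results of \cite{NP25} from the scalar theorem of \cite{CDH11}.

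For general exponents, Gon\c{c}alves, Oikari and Roberts \cite[Theorem~1.2]{GOR26} proved the following. The operator $M$ is bounded on $L^{p(\cdot)}_w$ if and only if $w\in A_{p(\cdot)}$ and there is a positive $h\in L^1$ such that $w^{-1}h^{1/p(\cdot)}$ and $wh^{1/p'(\cdot)}$ are $A_1$ weights. We obtain the matrix version.

\begin{theorem}
Let $1<p_-\leq p_+<\infty$ and let $W$ be a matrix weight. The following are equivalent:
\begin{enumerate}[(i)]
\item $M_W$ is bounded on $L^{p(\cdot)}$;
\item every Calder\'on--Zygmund operator is bounded on $L^{p(\cdot)}_W$;
\item $W\in A_{p(\cdot)}$, and for each pivot $w_k$ there is a positive $h_k\in L^1$ such that $w_k^{-1}h_k^{1/p(\cdot)}$ and $w_kh_k^{1/p'(\cdot)}$ are $A_1$ weights.
\end{enumerate}
\end{theorem}
\begin{proof}
The space $L^{p(\cdot)}$ is $p_+$-concave. By Theorem~\ref{thm:D}, (i) is equivalent to the admissibility of $L^{p(\cdot)}_W$, and hence to (ii). If $W\in A_{p(\cdot)}$, then $w_k\in A_{p(\cdot)}$ for all $k$. So, by the scalar characterization and Lerner's theorem, (iii) is condition (iv) of Theorem~\ref{thm:A}.
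\end{proof}

\subsection{Matrix-weighted Morrey spaces}
Let $1<p\leq q<\infty$. Let $\mc{M}^{p,q}$ be the Morrey space with norm $\sup_Q|Q|^{1/q}\av{|h|^p}_Q^{1/p}$, and let $B^{p',q'}$ be its K\"othe dual, the block space. The problem posed in \cite[Section~8.2]{Ni24a} asks for the weights satisfying (i) below. The next theorem reduces it to the case $n=1$.

\begin{theorem}
For a matrix weight $W$, the following are equivalent:
\begin{enumerate}[(i)]
\item $M_W$ is bounded on $\mc{M}^{p,q}$ and $M_{W^{-1}}$ is bounded on $B^{p',q'}$;
\item $M_{W^{-1}}$ is bounded on $B^{p',q'}$;
\item every Calder\'on--Zygmund operator is bounded on $\mc{M}^{p,q}_W$;
\item $M$ is bounded on $B^{p',q'}_{1/w_k}$ for $k=1,\dots,n$, and \eqref{eq:GS} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
The block space is $p'$-concave; see \cite[Section~4.2]{Le26}. So (i) and (ii) are equivalent by Theorem~\ref{thm:D}. By Lerner's theorem, (iv) is condition (v) of Theorem~\ref{thm:A} for $X=\mc{M}^{p,q}$. That theorem gives the remaining equivalences.
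\end{proof}

\subsection{A directional space that scalar tests do not detect}\label{sec:example}
Let $d=n=2$ and $\F=\C$, and write $z$ for the variable in $\R^2=\C$. Define a directional space by
\[
\|f\|_{\X}:=\|f_1-zf_2\|_{L^4}+\|f_2\|_{L^{3/2}}.
\]
Up to constant multiples of the norm, the spaces $X_{V,u}$ are
\[
L^4,\qquad L^{3/2},\qquad L^4_{|z-\lambda|}\cap L^{3/2},\qquad L^4+L^{3/2}_{|z-\lambda|^{-1}}\qquad(\lambda\in\C).
\]
The last two arise as the subspace in the direction $(\lambda,1)$ and the quotient by that subspace. The space $L^r_{|z-\lambda|^a}(\R^2)$ is admissible when $-2/r<a<2/r'$, with bounds independent of $\lambda$. Admissibility passes to sums and intersections. So all the spaces $X_{V,u}$ are uniformly admissible.

On the other hand, let $Q$ be a square of side length $\ell$ centered at $0$, and let $f:=(z,1)\ind_Q$. Then $\|f\|_{\X}=\ell^{4/3}$, whereas
\[
\|T_Qf\|_{\X}=\|(0,1)\ind_Q\|_{\X}\geq\|z\ind_Q\|_{L^4}\gtrsim\ell^{3/2}.
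\]
Letting $\ell\to\infty$ shows that $\X\notin A$, so $\X$ is not admissible.

\end{document}
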